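# Elliptic surgery on Reuleaux polyhedra: deformations, optimality, and Danzer's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mercado-Flores and Roldán-Pensado attach to every Reuleaux polyhedron $R$ a body of constant width $\mathcal E(R)$ with elliptic edges. We show that $\mathcal E(R)$ belongs to an infinite-dimensional family of bodies with the same boundary structure and the same, explicit, volume. On a dual pair of edges of equal length, we show that the elliptic surgery is the unique best symmetric one. For the Reuleaux tetrahedron $T$, we prove that $\mathcal E(T)$ is the unique body of least volume among all bodies of constant width one with tetrahedral symmetry. In dimension three, this answers a question of Arman, Bondarenko, Prymak and Radchenko and disproves a conjecture of Danzer.

## 1. Introduction

### Known results

As in [MR26], a *Reuleaux polyhedron* $R\subset\mathbb R^3$ is a standard intersection of unit balls whose vertex set $V$ is its set of centers. Its edges come in dual pairs $e,e^*$. Rounding one edge of each pair gives a Meissner polyhedron, which has constant width [MR17]. Bogosel [B] computed the volumes of these bodies. This surgery can destroy symmetries. Arelio, Montejano and Oliveros [AMO] gave a symmetric surgery by envelopes of spheres.

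Mercado-Flores and Roldán-Pensado [MR26, Theorem 1.1] replace all edges by elliptic arcs, with union $\Gamma(R)$, and let $\mathcal E(R)$ be the intersection of the unit balls centered on $\Gamma(R)$. They prove the following.

- $\mathcal E(R)\subset R$ has constant width one and all the symmetries of $R$.
- Its boundary contains $\Gamma(R)$, and is smooth off $\Gamma(R)$ and at the midpoints of the arcs.
- Every diameter has an endpoint in $\Gamma(R)$.

They expect, without proof, that elliptic and Meissner surgeries produce volume minimizers under prescribed symmetry.

Up to scale, $\mathcal E(T)$ is the body $U_3$ of Arman, Bondarenko, Prymak and Radchenko [ABPR]; see also [MRR]. By [ABPR], its volume is $0.42043\ldots$, while the Meissner tetrahedra have volume $0.41986\ldots$. That paper asks whether $U_n$ has least volume among bodies of the same constant width with the symmetries of a regular simplex, and singles out the case $n=3$. It also recalls Danzer's conjecture that a body of least volume among *all* bodies of a given constant width must have these symmetries [CFG, Problem A22].

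The best lower bound I know that applies to tetrahedrally symmetric bodies is Jiang's general bound $0.41275$ [J], which improves on Nishioka [N] and on Hyra (see [J]). The symmetric problem has been solved in the plane [FM] and for bodies of revolution [CCG].

### New results

Let dual edges $e,e^*$ have endpoints $A_\pm$ and $B_\pm$. Put $a=|A_+-A_-|\le1$ and $b=|B_+-B_-|\le1$, and define
$$c=c_e=\frac a{\sqrt{a^2+b^2}},\qquad d=d_e=\frac b{\sqrt{a^2+b^2}},\qquad t_e=\arcsin\frac{\sqrt{a^2+b^2}}2\le\frac\pi4 .$$
Following [MR26], choose coordinates in which $A_\pm=(\pm a/2,0,c^2\cos t_e)$ and $B_\pm=(0,\pm b/2,-d^2\cos t_e)$. The unit vectors
$$n(t)=(c\sin t,-d\sin t,\cos t),\qquad \nu=(d,c,0)$$
are orthogonal.

A *profile* is a function $\sigma:[0,t_e]\to\mathbb R$ with Lipschitz constant less than one and $\sigma(t_e)=0$. Put $t_\pm(v)=\sigma(v)\pm v$. Each $t\in[-t_e,t_e]$ equals $t_+(v)$ or $t_-(v)$ for a unique $v=v(t)$. Define
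$$s(t)=-\sin t_e+\int_{-t_e}^t\cos v(\tau)\,d\tau,$$
$$\gamma_e(t)=c^2n(t)+cd\,s(t)\nu,\qquad \gamma_{e^*}(t)=-d^2n(t)+cd\,s(t)\nu .$$
For $\sigma=0$ we have $s(t)=\sin t$, and these are the elliptic arcs of [MR26].

Choose a profile for each dual pair. Let $\Gamma_\sigma$ be the union of the resulting arcs, and let $\mathcal E_\sigma(R)$ be the intersection of the unit balls centered on $\Gamma_\sigma$.

**Theorem A.** *For every Reuleaux polyhedron $R$ and every choice of profiles:*

1. *$\mathcal E_\sigma(R)$ has constant width one, $V\subset\Gamma_\sigma\subset\partial\mathcal E_\sigma(R)$, and $\mathcal E_\sigma(R)\subset R$.*
2. *Every diameter has an endpoint in $\Gamma_\sigma$. The nonsmooth boundary points are the points of $\Gamma_\sigma$ other than the point with parameter $\sigma(0)$ on each arc.*
3. *Every isometry preserving $\Gamma_\sigma$ preserves $\mathcal E_\sigma(R)$. Different profiles give different bodies.*
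4. *The volume does not depend on the profiles. With the sum taken over all edges,*
$$\operatorname{Vol}\mathcal E_\sigma(R)=\frac{2\pi}3-2\sum_e c_e\int_0^{t_e}\arcsin(d_e\sin v)\sqrt{1-d_e^2\sin^2v}\;dv .$$

Let $Q_e\subset S^2$ be the spherical quadrilateral with vertices $A_\varepsilon-B_{\varepsilon'}$, where $\varepsilon,\varepsilon'\in\{+,-\}$. Thus $Q_{e^*}=-Q_e$. A symmetry can exchange $e$ and $e^*$ only if $a=b$. In that case the half-turns about $(1,\pm1,0)$ both exchange them. If the support function of a body of constant width one is invariant under these half-turns on $\pm Q_e$, then it equals $1/2$ on both diagonals of $Q_e$.

**Theorem B.** *Let $e,e^*$ be dual edges of $R$ with $a=b$. Let $K$ have constant width one, contain $A_\pm$ and $B_\pm$, and have support function $1/2$ on both diagonals of $Q_e$. Replace its support function on $\pm Q_e$ by that of $\mathcal E(R)$. The result is the support function of a body $K'$ of constant width one, and $\operatorname{Vol}K'<\operatorname{Vol}K$ unless $K'=K$.*

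One diagonal would not suffice for strictness. All the bodies of Theorem A satisfy the condition on the diagonal $n(t)$, and they have equal volumes.

The main result makes no assumption about vertices.

**Theorem C.** *Let $K\subset\mathbb R^3$ have constant width one and be invariant under the twelve rotations of a regular tetrahedron. Then*
$$\operatorname{Vol}K\ \ge\ \operatorname{Vol}\mathcal E(T)=0.42043\ldots,$$
*with equality if and only if $K$ is congruent to $\mathcal E(T)$.*

This answers the question of [ABPR] for $n=3$, and confirms the expectation of [MR26] for tetrahedral symmetry. Since the Meissner tetrahedra are smaller, we obtain the following.

**Corollary.** *No body of least volume among the bodies of constant width one in $\mathbb R^3$ has tetrahedral symmetry. Thus Danzer's conjecture is false in dimension three.*

We do not determine the unrestricted minimizer. The proofs need no computer assistance.

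## 2. Preliminaries

We use the following standard facts [MMO]. Let $K$ have constant width $\omega$. Its $1$-homogeneous support function $h$ is locally $C^{1,1}$ away from the origin. For $u\in S^2$, let $P(u)$ be the unique point of $K$ with outer normal $u$; it is the Euclidean gradient of $h$. The differential of $P$ is $H=\nabla^2_{S^2}h+hI$, and
$$h(u)+h(-u)=\omega,\qquad P(u)-P(-u)=\omega u,\qquad H(u)+H(-u)=\omega I,\qquad 0\le H\le\omega I .$$
Statements about $H$ hold almost everywhere. If $p,q\in K$ and $|p-q|=\omega$, then $P((p-q)/\omega)=p$. Each normal set $N(p)=P^{-1}(p)$ is spherically convex. Every set of diameter $\omega$ lies in a body of constant width $\omega$.

Blaschke's relation reads
$$\operatorname{Vol}K=\frac\omega2\int_{S^2}\det H-\frac\pi3\omega^3. \tag{1}$$
For $\omega=2$ and $f=h-1$ on $S^2$, it takes the form [AG, Theorem 2]
$$\operatorname{Vol}K=\frac{4\pi}3-\frac12J_{S^2}(f),\qquad J_U(f)=\int_U\bigl(|\nabla f|^2-2f^2\bigr). \tag{2}$$
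Here $f$ is odd and $(\Delta+2)f=\operatorname{tr}H-2$. Suppose $K_0$ is a second body of width two and $w=h_0-h$ vanishes on the boundary of a spherical polygon $U$. Integration by parts gives
$$J_U(f_0)-J_U(f)=\int_U w\,(4-\operatorname{tr}H_0-\operatorname{tr}H). \tag{3}$$

## 3. Proof of Theorem A

### One dual pair

The set $\{t:v(t)\le v\}=[t_-(v),t_+(v)]$ has length $2v$ for every $v$. Hence the integral of $\cos v(t)$ over this set is $2\sin v$, and its integral over any other interval of the same length is strictly smaller. For $t'<t$ we therefore have
$$0<s(t)-s(t')\le2\sin\frac{t-t'}2,$$
with equality exactly when $(t',t)=(t_-(v),t_+(v))$ for some $v$. In particular $s(t_e)=\sin t_e$, so the two arcs end at $A_\pm$ and $B_\pm$. Moreover,
$$|\gamma_e(t)-\gamma_{e^*}(t')|^2=1-c^2d^2\Bigl(4\sin^2\frac{t-t'}2-(s(t)-s(t'))^2\Bigr)\le1, \tag{4}$$
with equality exactly when $t'\in\{t_-(v(t)),t_+(v(t))\}$. Also
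$$|\gamma_e(t)-\gamma_e(t')|^2\le4c^2\sin^2\frac{t-t'}2\le a^2,$$
and similarly for $\gamma_{e^*}$. Thus $\gamma_e\cup\gamma_{e^*}$ has diameter one.

**Lemma 1.** *Let $K$ have constant width one and contain $\gamma_e\cup\gamma_{e^*}$.*

*(i) The arcs determine $P$ on $\pm Q_e$. If $u\in\operatorname{int}Q_e$, then $P(u)$ is an interior point of $\gamma_e$ or $P(-u)$ is an interior point of $\gamma_{e^*}$.*

*(ii) For $|t|<t_e$, the set $N(\gamma_e(t))$ is a geodesic arc in $\operatorname{int}Q_e$ of length $2\arcsin(d\sin v(t))$. The same holds for $e^*$, with $c$ in place of $d$.*

*Proof.* Let $L_v$ be the closed geodesic quadrilateral curve with vertices $\gamma_e(t_\varepsilon(v))-\gamma_{e^*}(t_{\varepsilon'}(v))$. These are unit vectors by (4). On a side with $\varepsilon$ fixed, $P(u)=\gamma_e(t_\varepsilon(v))$. On a side with $\varepsilon'$ fixed, $P(-u)=\gamma_{e^*}(t_{\varepsilon'}(v))$. The loops $L_v$ lie in the open upper hemisphere and contract $L_{t_e}=\partial Q_e$ to the point $L_0$. They therefore cover $Q_e$, which proves (i).

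Let $p=\gamma_e(t)$ with $|t|<t_e$. The connected set $N(p)$ contains $n(t)\in\operatorname{int}Q_e$. It misses $\partial Q_e$, because $p\ne A_\pm$ and $|p-B_\pm|<1$. So $N(p)\subset\operatorname{int}Q_e$.

The set $N(p)$ contains the side of $L_{v(t)}$ belonging to $p$. Conversely, each $u\in N(p)$ lies on some loop. If it lies on a side of the first kind, that side belongs to $p$. Otherwise $u=p-\gamma_{e^*}(t')$ for some $t'$, and the equality case of (4) shows that $u$ is an endpoint of the side belonging to $p$. The length of this side has cosine $c^2+d^2\cos2v=1-2d^2\sin^2v$. ∎

**Lemma 2.** *Let $K$ and $\tilde K$ have constant width one and contain $A_\pm,B_\pm$. The function equal to $h_{\tilde K}$ on $\pm Q_e$ and to $h_K$ elsewhere is the support function of a body of constant width one.*

*Proof.* On each side of $Q_e$, both bodies have $P(u)=A_\varepsilon$ or both have $P(-u)=B_{\varepsilon'}$. So the glued homogeneous function is $C^1$ away from the origin. On a line missing the origin it is $C^1$ and piecewise convex, hence convex. The width identity is preserved. ∎

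### The partition of the sphere

For $z\in V$, let $N_z$ be the spherical convex hull of the vectors $z-z'$ with $z'\in V$ and $|z-z'|=1$. Every body of constant width one containing $V$ has $P=z$ on $N_z$. A partition of the following kind is used in [B].

**Lemma 3.** *The sets $\pm N_z$ and $Q_e$ cover $S^2$. The sets $\operatorname{int}Q_e$ are pairwise disjoint and miss every $\pm N_z$.*

*Proof.* We work with $\mathcal E(R)$ and its elliptic arcs. By [MR26, Section 3, Lemmas 3.2 and 3.3], there are pairwise disjoint sets $D_e$ with two properties:

- the interior points of $\gamma_e$ lie in $D_e\cap\operatorname{int}R$;
- a point of $R$ at distance one from an interior point of $\gamma_{e^*}$ lies in $D_e$.

The normal cone of the ball intersection $\mathcal E(R)$ at $z\in V$ is generated by the vectors $z-q$ with $q\in\Gamma(R)$ and $|z-q|=1$. Such a $q$ is not in $\operatorname{int}R$, so it is a vertex. Hence $N(z)=N_z$. Since every diameter has an endpoint in $\Gamma(R)$, Lemma 1(ii) gives the covering.

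If $u\in\operatorname{int}Q_e$, Lemma 1(i) shows that $P(u)\in D_e$. It also shows that $P(u)$ lies in $\operatorname{int}R$ or is at distance one from a point of $\operatorname{int}R$, so $P(u)\notin V$. Since $-Q_e=Q_{e^*}$, the remaining claims follow. ∎

### Parts 1–3

For each dual pair, choose a body of constant width one containing its two new arcs. Glue these bodies into $\mathcal E(R)$ one at a time, using Lemma 2. By Lemma 3, each step preserves $V$ and the earlier steps. The resulting body $K$ has
$$P(n(t))=\gamma_e(t),\qquad P(-n(t))=\gamma_{e^*}(t). \tag{5}$$
So $\Gamma_\sigma\subset\partial K$. By Lemmas 1 and 3, $K$ is the only body of constant width one containing $\Gamma_\sigma$, and each of its diameters has an endpoint in $\Gamma_\sigma$.

Clearly $K\subset\mathcal E_\sigma(R)\subset R$. If $p\in\mathcal E_\sigma(R)$, then $\Gamma_\sigma\cup\{p\}$ has diameter one. It lies in a body of constant width one, which must be $K$. Thus $K=\mathcal E_\sigma(R)$.

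Each arc lies on a circular cylinder of radius less than one, so a unit circle meets $\Gamma_\sigma$ in a finite set. Suppose $p\in\partial K\setminus\Gamma_\sigma$ had an arc of normals $u$. Then the points $p-u$ would form an arc of a unit circle inside $\Gamma_\sigma$, which is impossible. So $p$ is smooth. Vertices are nonsmooth, and Lemma 1(ii) deals with the other points of $\Gamma_\sigma$.

The symmetry statement is immediate. By (5), $K$ determines $s'=\cos v(t)$, and hence $\sigma$.

### Part 4

Let $\Sigma=P^{-1}(\Gamma_\sigma)$, so that $\Sigma\cup-\Sigma=S^2$. The Lipschitz map $P$ sends $\Sigma$ into finitely many $C^1$ arcs. By the area formula, $\det H=0$ almost everywhere on $\Sigma$. The coarea formula then gives, for Borel sets $Z\subset\Sigma$,
$$\int_Z\operatorname{tr}H=\int_{\Gamma_\sigma}\operatorname{length}(Z\cap N(p))\,d\mathcal H^1(p).$$

Take $Z=\Sigma\cap-\Sigma$. For $p\notin V$ the set $Z\cap N(p)$ is finite, because $p-N(p)$ lies on a unit circle. On the other hand, $\det H=\det(I-H)=0$ on $Z$, so $\operatorname{tr}H=1$ there. Hence $Z$ is null and $\Sigma$ has area $2\pi$. It follows that
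$$\int_{S^2}\det H=\int_\Sigma\det(I-H)=2\pi-\int_{\Gamma_\sigma}\operatorname{length}N(p)\,d\mathcal H^1(p).$$

Now $|\gamma_e'(t)|=c\sqrt{1-d^2\sin^2v(t)}$, and $t\mapsto v(t)$ pushes $dt$ forward to $2\,dv$. By Lemma 1(ii), the arc $\gamma_e$ contributes
$$4c\int_0^{t_e}\arcsin(d\sin v)\sqrt{1-d^2\sin^2v}\,dv$$
to the last integral. Formula (1) completes the proof of Theorem A. ∎

## 4. An inequality along an elliptic edge

From now on all bodies are scaled to have width two. Use the chart $u=(x,y,1)/r$, and write
$$r=\sqrt{1+x^2+y^2},\qquad \alpha=1+x^2,\qquad k=\sqrt{1+2x^2},\qquad l=\sqrt{1+2y^2}.$$
The area element is $r^{-3}dx\,dy$. For $0<X\le1/\sqrt2$, let $C_X$ be the spherical triangle $|y|\le x\le X$.

When $a=b$, the scaled elliptic arc is $(\sqrt2\sin t,0,\cos t)$. Its normals at an interior point form the segment $x=\tan t/\sqrt2$, $|y|\le|x|$. So on $C_X$, with $X=\tan t_e/\sqrt2$, the support function of $2\mathcal E(R)$ satisfies
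$$h_0(x,y,1)=k,\qquad \operatorname{tr}H_0=\frac{2\alpha r}{k^3}. \tag{6}$$
The second expression is $r$ times the Euclidean Laplacian of $\sqrt{2x^2+z^2}$ at $z=1$.

**Proposition 4.** *Let $0<X\le1/\sqrt2$, and let $h_0$ be given by (6). Let $K$ have constant width two, with $h=1$ on the two sides $y=\pm x$ of $C_X$. Put $w=h_0-h$ and $W(x,y)=w(x,y,1)$. Then $w\ge0$ on $C_X$, and*
$$\int_{C_X}w\,(4-\operatorname{tr}H_0-\operatorname{tr}H)\ \ge\ -\Bigl(1-\frac{X^2}5\Bigr)\int_{-X}^X\frac{W(X,y)^2}{(X-|y|)\,l^3}\,dy .$$
*The inequality is strict unless $w=0$ on $C_X$.*

*Proof.* We use convexity of $K$ in the $y$-direction and convexity of $-K$ in the $x$-direction.

**Step 1: reduction.** The function $W$ is concave in $y$ and vanishes at $y=\pm x$. Hence $W\ge0$.

Take an orthonormal frame on the sphere whose first vector is tangent to the lines $x=\text{const}$. Then $H_{11}=-r^3W_{yy}/\alpha$ and $H_{22}\le2$. Put $\kappa=2-2\alpha r/k^3$. Using $r\ge\sqrt\alpha$ and integrating by parts in $y$, we get
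$$\int_{C_X}w(4-\operatorname{tr}H_0-\operatorname{tr}H)\ge\iint\Bigl(\frac{\kappa W}{r^4}+\frac{WW_{yy}}{\alpha r}\Bigr)\ge\iint\Bigl(\frac{\kappa W}{r^4}-\frac{W_y^2}{\alpha^{3/2}}\Bigr). \tag{7}$$
We estimate the last integral over the half $y\ge0$. The other half is treated by reflection. Put
$$\delta=x-y,\qquad g=\frac W\delta,\qquad \Phi=\Bigl(1-\frac{x^2}5\Bigr)\frac\delta{l^3}.$$
The function $g$ is nonnegative and bounded.

**Step 2: the $y$-direction.** We claim that, for each $x$,
$$\alpha^{-3/2}\int_0^xW_y^2\,dy\le\int_0^x\Phi_x\,g^2\,dy. \tag{8}$$
Concavity gives $-W/\delta\le W_y\le W/(x+y)$, that is,
$$0\le\delta g_y\le\frac{2x}{x+y}\,g .$$
Since $W_y^2=\delta^2g_y^2-(\delta g^2)_y$, it follows that
$$\int_0^xW_y^2\,dy\le x\,g(x,0)^2+\int_0^x\frac{x\delta}{x+y}(g^2)_y\,dy .$$
Let $\Psi(y)=\int_y^x\Phi_x(x,\eta)\,d\eta$. The right side of (8) equals $\Psi(0)g(x,0)^2+\int_0^x\Psi\,(g^2)_y\,dy$. As $(g^2)_y\ge0$, it suffices to prove
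$$\Psi(y)\ge\frac{x\delta}{(x+y)\alpha^{3/2}}. \tag{9}$$

We have
$$\Phi_x(x,\eta)=\Bigl(1-\frac{x^2}5-\frac{2x}5(x-\eta)\Bigr)(1+2\eta^2)^{-3/2}.$$
With the weight $(1+2\eta^2)^{-3/2}$, the mean of $x-\eta$ over $[y,x]$ is at most its mean over $[0,x]$. The latter is
$$\frac{(k-1)/2}{x/k}=\frac{xk}{k+1}\le\frac{3x}5 .$$
The weight has integral $x/k-y/l$ over $[y,x]$. Hence
$$\Psi(y)\ge\Bigl(1-\frac{11x^2}{25}\Bigr)\Bigl(\frac xk-\frac yl\Bigr).$$

Since $2x^2\le1$ and $kl\le2$, we have $xl(xl+yk)=x^2+2x^2y^2+xykl\le(x+y)^2$. Therefore
$$\frac xk-\frac yl=\frac{x^2-y^2}{kl(xl+yk)}\ge\frac{x\delta}{(x+y)k}.$$
Finally, for $v=x^2\in[0,\frac12]$,
$$(1-0.44v)^2(1+v)^3\ge(1+1.12v-0.88v^2)(1+v)=1+2v+v(0.12+0.24v-0.88v^2)\ge1+2v .$$
The first inequality is $(1+z)^2\ge1+2z$ with $1+z=(1-0.44v)(1+v)$. Thus $1-11x^2/25\ge k\alpha^{-3/2}$. This proves (9), and hence (8).

**Step 3: the $x$-direction.** We claim that
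$$-g_x\le\Bigl(1+\frac{x^2}{64}\Bigr)\frac{l\,x^2}{r^2k^2}. \tag{10}$$
The function $2r-k+W=h_{-K}(x,y,1)$ is convex. Compare its value at $(y,y)$ with its tangent line at $(x,y)$. This gives
$$-\delta^2g_x=W-\delta W_x\le l\,\bigl[\,2(1-\xi_1)-(1-\xi_2)\,\bigr],$$
where
$$\xi_1=\frac{1+xy+y^2}{rl},\qquad \xi_2=\frac{1+2xy}{kl}.$$
Put $S_i=1-\xi_i^2$ and $\rho=S_2/S_1$. Direct calculation gives
$$S_1=\frac{\delta^2(1+y^2)}{r^2l^2},\qquad S_2=\frac{2\delta^2}{k^2l^2},\qquad \frac{(2-\rho)S_1}2=\frac{\delta^2x^2}{r^2k^2}.$$
The ratio $\rho=2r^2/(k^2(1+y^2))$ decreases in $x$, and $x^2\le\frac12$. So
$$\rho\ge1+\frac1{2(1+y^2)}\ge\frac43 .$$
In particular $\xi_2\le\xi_1$. The identity $1-\xi_i=S_i/2+S_i^2/(2(1+\xi_i)^2)$ now gives
$$2(1-\xi_1)-(1-\xi_2)\le\frac{(2-\rho)S_1}2+\frac{(2-\rho^2)S_1^2}{2(1+\xi_1)^2}.$$

If $y^2\le\frac15$, then $\rho\ge\frac{17}{12}>\sqrt2$, and the last term is negative.

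If $y^2>\frac15$, then $y>\frac58x$. So $S_1\le\delta^2\le\frac9{64}x^2$ and $\xi_1>0.9$. Also $2-\rho^2\le(2-\rho)/3$, because $\rho\ge\frac43$. The last term is then at most
$$\frac{(2-\rho)S_1^2}{18}\le\frac{x^2}{64}\cdot\frac{(2-\rho)S_1}2 .$$
In both cases (10) follows.

**Step 4: comparison of weights.** We claim that
$$\frac\kappa{r^4}\ge\Bigl(1-\frac{x^2}6\Bigr)\frac{2x^2}{l^2r^2k^2}. \tag{11}$$
From $r\le(r^2+k^2)/(2k)$ we get $\kappa\ge2x^2/k^2+\alpha(x^2-y^2)/k^4$. So it suffices to show that
$$(1+2y^2)\Bigl(1+\frac{\alpha(x^2-y^2)}{2x^2k^2}\Bigr)\ge\Bigl(1-\frac{x^2}6\Bigr)(\alpha+y^2).$$
The difference of the two sides is concave in $y^2$, so we check the endpoints. The case $y=x$ is clear. At $y=0$ we need $1/\alpha+1/(2k^2)\ge1-x^2/6$. This holds because $1/(2k^2)\ge\frac14$ and $(1+v)(\frac34-\frac v6)\le1$ for $v\in[0,\frac12]$.

**Step 5: conclusion.** For $x>0$ we have $(1-x^2/5)(1+x^2/64)<1-x^2/6$. So (10) and (11) give
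$$-2\Phi gg_x\le\frac{\kappa W}{r^4},$$
with strict inequality wherever $W>0$. Since $\Phi=0$ at $x=y$,
$$\int_y^X\Phi_xg^2\,dx=(\Phi g^2)(X,y)-\int_y^X2\Phi gg_x\,dx\le(\Phi g^2)(X,y)+\int_y^X\frac{\kappa W}{r^4}\,dx .$$
Integrate in $y$, add the reflected half, and combine with (8) and (7). ∎

### Proof of Theorem B

By Lemma 2, $K'$ has constant width one. Scale both bodies by two, and use the subscript $0$ for $K'$.

The diagonals divide $Q_e\cup-Q_e$ into eight triangles. Four of them carry the normals of the two elliptic arcs, and each of these is an orthogonal image of $C_X$ on which (6) holds. The other four are their antipodes.

The function $w=h_0-h$ vanishes on the diagonals by hypothesis, and on $\partial Q_e$ by the proof of Lemma 2. By (2) and (3), $\operatorname{Vol}K-\operatorname{Vol}K'$ is the sum of the integrals of $w(4-\operatorname{tr}H_0-\operatorname{tr}H)$ over the first four triangles. Since $W(X,\cdot)=0$, Proposition 4 shows that this sum is positive unless $w=0$. ∎

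## 5. Proof of Theorem C

Let $K$ have width two. Choose coordinates in which its tetrahedral group is generated by the half-turns about the coordinate axes and the cyclic permutation of the coordinates. Let $K_0$ be the copy of $2\mathcal E(T)$ that is invariant under this group and has $(1,1,1)/\sqrt2$ as a vertex. We assume
$$\operatorname{Vol}K\le\operatorname{Vol}K_0$$
and prove that $K=\pm K_0$.

### Reduction to one octant

The function $f=h-1$ is odd and is invariant under the three half-turns. Hence it is odd in each coordinate separately. It therefore vanishes on the boundary of the positive octant $\Omega\subset S^2$, and it is determined by its values on $\Omega$. By (2), our assumption says that
$$J_\Omega(f)\ge J_\Omega(f_0). \tag{12}$$

The normal set of $K_0$ at the vertex $(1,1,1)/\sqrt2$ is the spherical triangle $N$ with vertices
$$T_1=\tfrac1{\sqrt2}(0,1,1),\qquad T_2=\tfrac1{\sqrt2}(1,0,1),\qquad T_3=\tfrac1{\sqrt2}(1,1,0).$$
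The rest of $\Omega$ consists of three corner triangles. In the coordinates $\bigl(\frac{u_1+u_2}{\sqrt2},\frac{u_1-u_2}{\sqrt2},u_3\bigr)$, the corner $u_3\ge u_1+u_2$ is $C_X$ with $X=1/\sqrt2$, and (6) holds there. The other two corners are its cyclic images.

Write $u=\sum\lambda_iT_i$. On the cone over $N$ we have $h_0=\sum\lambda_i$ and $H_0=0$. So $w=h_0-h$ is concave on this cone, and it vanishes at each $T_i$. Put
$$m=w\bigl(\tfrac13(T_1+T_2+T_3)\bigr)\ge0,\qquad \chi=3\min_i\lambda_i .$$
Then
$$m\chi\le w\le m\,h_0\qquad\text{on }N. \tag{13}$$
The lower bound is concavity. The upper bound follows from concavity by averaging $u$ over cyclic permutations.

Together with Proposition 4, this shows that $w\ge0$ on $\Omega$. The same argument applied to $-K$ gives $2-h\le h_0$. Hence
$$0\le w\le2f_0\qquad\text{on }\Omega. \tag{14}$$

### A Green formula on $N$

Let $Y$ be the union of the three geodesic arcs from the center of $N$ to the points $T_i$. Each has length $\beta=\arcsin(1/\sqrt3)$. They cut $N$ into three cells. On each cell $\chi$ is linear, so $(\Delta+2)\chi=0$ there.

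For example, $\lambda_3=(u_1+u_2-u_3)/\sqrt2$. So the outward normal derivative of $\chi$ in a cell is $3$ along $Y$ and $-3\sqrt{3/2}$ along $\partial N$. Also $\chi$ is continuous and vanishes on $\partial N$. For every $\zeta\in C^{1,1}$, Green's formula therefore gives
$$-\int_N\chi\,(\Delta+2)\zeta=6\int_Y\zeta-3\sqrt{\tfrac32}\int_{\partial N}\zeta .$$
We apply this three times.

For $\zeta=1$, since $\partial N$ has length $\pi$, we obtain
$$4\int_N\chi=3\sqrt6\,\pi-36\beta>0.928. \tag{15}$$

Next let $\varphi=u_1u_2u_3$, so that $(\Delta+2)\varphi=-10\varphi$. Its integrals over one arc of $Y$ and over one side of $N$ are, respectively,
$$\int_0^\beta\tfrac12\cos^2\theta\sin\theta\,d\theta=\frac{1-(2/3)^{3/2}}6,\qquad \frac2{\sqrt6}\int_{-1/2}^{1/2}\Bigl(\frac16-\frac23z^2\Bigr)dz=\frac2{9\sqrt6}.$$
Hence
$$10\int_N\chi\varphi=2-2\sqrt{2/3}>0.367. \tag{16}$$

Finally take $\zeta=w$. On $N$ we have $(\Delta+2)w=-\operatorname{tr}H$. By (13),
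$$\int_N\chi\operatorname{tr}H\le6m\int_Yh_0=18m\sqrt{\tfrac32}\,\sin\beta=9\sqrt2\,m. \tag{17}$$

### A competitor must be close to $K_0$

Put $I=10\int_\Omega f\varphi$ and $I_0=10\int_\Omega f_0\varphi$. Replacing $K$ by $-K$ if necessary, we assume $I\ge0$.

**Lemma 5.** *Under assumption (12), $m<1/40$.*

*Proof.* We first compute $I_0$. In the corner chart $\varphi=(x^2-y^2)/(2r^3)$, and
$$\int_{-x}^x\frac{x^2-y^2}{r^5}\,dy=\frac{4x^3}{3\alpha^2k}.$$
Also $\int_\Omega\varphi=\frac18$. Integrating by parts and using (6),
$$I_0=\int_\Omega\varphi\,(2-\operatorname{tr}H_0)=\frac14-4\int_0^{1/\sqrt2}\frac{x^3\,dx}{(1+x^2)(1+2x^2)^2}=\frac34-2\log\frac43 .$$
Thus $0.1746<I_0<0.1747$.

We now use Bochner's formula, as Nishioka [N] does, together with the symmetry. Expand $f=\sum_j F_j$ in spherical harmonics. Each $F_j$ is odd in every coordinate, so $j$ is odd and $F_j$ is divisible by $\varphi$. In particular $F_3$ is a multiple of $\varphi$. By cyclic invariance, $F_5$ is a multiple of $\varphi\,|u|^2$, which is not harmonic. So $F_5=0$.

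Let $q_j=(j(j+1)-2)\int_\Omega F_j^2\ge0$, so that $J_\Omega(f)=\sum q_j$. Since $\int_\Omega\varphi^2=\pi/210$, we have $q_3=21I^2/\pi$. The same expansion for $f_0$, together with (12), gives $\sum q_j\ge21I_0^2/\pi$.

Bochner's formula $\int_{S^2}|\nabla^2f|^2=\int_{S^2}\bigl((\Delta f)^2-|\nabla f|^2\bigr)$ holds for $f\in W^{2,2}$. The eigenvalues of $\nabla^2f+f\,\mathrm{Id}=H-\mathrm{Id}$ lie in $[-1,1]$. Therefore
$$11q_3+55\sum_{j\ge7}q_j\le\sum_j(j(j+1)-1)\,q_j=\int_\Omega|H-\mathrm{Id}|^2\le\pi .$$
It follows that
$$I^2\ge\frac54I_0^2-\frac{\pi^2}{924}>0.1656^2 .$$
By (13), (14) and (16),
$$0.367\,m\le10\int_\Omega w\varphi=I_0-I<0.0091 .$$
Hence $m<1/40$. ∎

### Conclusion

By (3) and (12),
$$D:=\int_\Omega w\,(4-\operatorname{tr}H_0-\operatorname{tr}H)\le0 .$$
On $N$ we have $H_0=0$ and $\operatorname{tr}H\le4$. By (13), (15) and (17), the contribution of $N$ to $D$ is at least
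$$m\int_N\chi\,(4-\operatorname{tr}H)\ge m\,(0.928-9\sqrt2\,m). \tag{18}$$

Suppose that $m>0$. We bound the boundary term of Proposition 4 in each corner. Write $|y|=X(1-\tau)$, where $X=1/\sqrt2$. By (13), $W(X,y)\le\sqrt2\,m$. By (14) and the convexity of $r$,
$$W(X,y)\le2\Bigl(\sqrt2-\sqrt{\tfrac32+y^2}\Bigr)\le X-|y|=\frac{\tau}{\sqrt2}.$$
Also
$$l^{-3}=(1+(1-\tau)^2)^{-3/2}\le0.354+0.86\,\tau .$$
Indeed, $2^{-3/2}<0.354$, and $3t(1+t^2)^{-5/2}$ is largest at $t=\frac12$, where it is less than $0.86$. So the boundary term has absolute value at most
$$3.6\int_0^1\min\Bigl(m,\frac\tau2\Bigr)^2\,\frac{0.354+0.86\,\tau}\tau\,d\tau\le3.6\,m^2\Bigl[0.354\Bigl(\frac12+\log\frac1{2m}\Bigr)+0.86\Bigr].$$

Adding the three corners to (18) gives
$$\frac Dm\ge0.928-m\Bigl(9\sqrt2+10.8\Bigl[0.354\Bigl(\frac12+\log\frac1{2m}\Bigr)+0.86\Bigr]\Bigr).$$
The subtracted term is increasing on $(0,\frac1{40}]$. At $m=\frac1{40}$ it is less than $0.89$, because $\log20<3$. By Lemma 5 we get $D>0$, a contradiction.

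Hence $m=0$. By (13), $w=0$ on $N$, so the three boundary terms vanish. Since $D\le0$, the strictness statement of Proposition 4 forces $w=0$ on each corner. Thus $f=f_0$ on $\Omega$, and by reflection on all of $S^2$. Undoing the possible change of sign, we obtain $K=\pm K_0$. ∎
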